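\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\bf The Hausdorff theory of systems of\\ small linear forms on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the points of a product of $m$ analytic non-degenerate manifolds at which $m$ linear forms in $n+1$ integer variables are simultaneously small. Our main result is a Jarn\'ik type zero-full law for Hausdorff measures of codimension less than $1/2$. As a constant valid for all $m$, $n$ and dimension functions, $1/2$ is best possible. This proves the dimension conjecture of Beresnevich, Bernik and Budarina in the corresponding range. For $m\ge2$ we show that the conjecture holds for all exponents exactly when $n\le3$. We also find the largest possible dimension: exactly for large exponents, and up to an absolute factor in its non-trivial part for all exponents.
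\end{abstract}

\noindent{\small{\em Key words}: Diophantine approximation on manifolds, Jarn\'ik's theorem, simultaneously small linear forms, Hausdorff dimension}

\medskip

\noindent\emph{AMS Subject classification}: 11J83, 11J13, 11K55

\section{Introduction}

Given integers $n\ge m\ge1$ and $\Psi:\N\to[0,+\infty)$, let $\cL_{n,m}(\Psi)$ be the set of $(x_1,\dots,x_m)\in\R^m$ for which
$$
\max_{1\le j\le m}|P(x_j)|<\Psi(H(P))
$$
holds for infinitely many $P\in\Z[x]$ of degree at most $n$. Here $H(P)$ is the largest absolute value of a coefficient of $P$. We write $\tau$ in place of $\Psi$ when $\Psi(h)=h^{-\tau}$ with $\tau>0$.

Sprind\v zuk's solution of Mahler's problem \cite{Spr} shows that $\cL_{n,1}(\tau)$ is Lebesgue null for $\tau>n$. Its Hausdorff dimension was bounded below by Baker and Schmidt \cite{BS} and above by Bernik \cite{B83}.

\medskip

\noindent\textbf{Theorem A\,:} {\it For $\tau\ge n$ we have $\dim\cL_{n,1}(\tau)=\frac{n+1}{\tau+1}$.}

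\medskip

The case $m\ge2$ comes from Sprind\v zuk's problem of approximating several real numbers by conjugate algebraic numbers. Its Lebesgue theory is due to Bernik \cite{B80} and to Beresnevich, Bernik and Budarina \cite{BBB}. The latter authors conjectured that the dimension is again $\frac{n+1}{\tau+1}$ whenever this number is at most $m$. We shall work with general manifolds, but we first state the outcome for polynomials. Put
$$
M_n=\max\big\{n+1,\ \lfloor (n+1)^2/4\rfloor\big\}.
$$

\begin{theorem}\label{t1}
Let $n\ge m\ge2$.
\begin{itemize}
\item[\rm(i)] Let $m-\frac12<s\le m$, let $\Psi$ be monotonic and let $B\subset\R^m$ be a ball. Then $\cH^s(\cL_{n,m}(\Psi)\cap B)$ equals $0$ or $\cH^s(B)$ according as $\sum_h h^{n-s}\Psi(h)^s$ converges or diverges.
\item[\rm(ii)] If $\tau+1\ge M_n$, then $\dim\cL_{n,m}(\tau)=M_n/(\tau+1)$.
\item[\rm(iii)] For every $\tau>0$,
$$
\tfrac18\,\mu\le\dim\cL_{n,m}(\tau)\le3\mu,\qquad\text{where}\quad
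\mu=\min\Big\{m,\ \frac n{\sqrt{\tau+1}},\ \frac{n^2}{\tau+1}\Big\}.
$$
\item[\rm(iv)] If $n+1>4(m-1)$, then $\dim\cL_{n,m}(\tau)>\frac{n+1}{\tau+1}$ whenever $\frac{n+1}{\tau+1}-(m-1)$ is positive and sufficiently small.
\end{itemize}
\end{theorem}

\subsection{Small linear forms on manifolds}

For $1\le j\le m$ let $U_j\subset\R^{d_j}$ be an open ball and let $\vv f_j=(f_{j,0},\dots,f_{j,n}):U_j\to\R^{n+1}$ be analytic. Throughout, $n\ge m$ and each $\vv f_j$ is \emph{non-degenerate}, meaning that its coordinates are linearly independent over $\R$. Put $U=U_1\times\dots\times U_m$ and $d=d_1+\dots+d_m$.

A vector $\vv a\in\Z^{n+1}\setminus\{\vv0\}$ gives a system $F=(F_1,\dots,F_m)$, where $F_j=\vv a\cdot\vv f_j$, of height $H(F)=|\vv a|_\infty$. Let $\cF$ be the set of these systems. Let $\cL(\cF,\Psi)$ consist of all $\vv x=(\vv x_1,\dots,\vv x_m)\in U$ such that
\begin{equation}\label{main}
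\max_{1\le j\le m}|F_j(\vv x_j)|<\Psi(H(F))
\end{equation}
for infinitely many $F\in\cF$. A \emph{dimension function} is a continuous increasing function $g$ on $(0,+\infty)$ that tends to $0$ at $0$. We write $\cH^g$ for the associated Hausdorff measure and set
$$
\tilde g(r)=r^{m-d}g(r),\qquad S_g(\Psi)=\sum_{h=1}^\infty h^n\,\tilde g\Big(\frac{\Psi(h)}h\Big),\qquad
\tau_\Psi=\liminf_{h\to\infty}\frac{-\log\Psi(h)}{\log h}.
$$
The following is \cite[Theorem~4 and Corollary~1]{BBB}.

\medskip

\noindent\textbf{Theorem B\,:} {\it Let $\Psi$ be monotonic. If $\tilde g$ is increasing, $r^{-d}g(r)$ is non-increasing and $S_g(\Psi)=\infty$, then $\cH^g(\cL(\cF,\Psi))=\cH^g(U)$. In particular, for non-increasing $\Psi$,
\begin{equation}\label{lb}
\dim\cL(\cF,\Psi)\ge\min\Big\{d,\ d-m+\frac{n+1}{\tau_\Psi+1}\Big\}.
\end{equation}}

\noindent\textbf{Conjecture} \cite[\S4]{BBB}\textbf{:} Equality holds in \eqref{lb}.

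\medskip

For $m=1$ this is the generalised Baker--Schmidt problem. Besides Theorem~A, the dimension was found for planar curves by R.\,C.~Baker \cite{RB}, and for non-degenerate curves with $\tau$ very close to $n$ in \cite{BBD}. Convergence theorems for Hausdorff measures were obtained for planar curves \cite{Hu}, cubic polynomials \cite{Pe,HSS2}, hypersurfaces \cite{HSS} and certain manifolds of higher codimension \cite{HS}. The parallel problem of approximation by rational points is treated in \cite{BY}. For $m\ge2$ the closest earlier result is the convergence theorem for Lebesgue measure \cite[Theorem~2]{BBB}, which gives no bound on the dimension.

\subsection{Main results}

\begin{theorem}\label{t2}
Let $\Psi$ be monotonic. Let $g$ be a dimension function such that $r^{-d}g(r)$ is non-increasing and $r^{-\sigma}g(r)$ is non-decreasing for some $\sigma>d-\frac12$. Then
$$
\cH^g(\cL(\cF,\Psi))=\begin{cases}0&\text{if }S_g(\Psi)<\infty,\\ \cH^g(U)&\text{if }S_g(\Psi)=\infty.\end{cases}
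$$
The statement becomes false if $\frac12$ is replaced by any larger absolute constant.
\end{theorem}

Our second general result applies beyond codimension $\frac12$.

\begin{theorem}\label{t3}
Let $\tau>0$.
\begin{itemize}
\item[\rm(a)] For every integer $k$ with $2\le k\le n+1$,
$$
\dim\cL(\cF,\tau)\le d-m+\Big\lfloor\frac nk\Big\rfloor+\frac{(k-1)(n+1)}{\tau+1}.
$$
\item[\rm(b)] If $\tau\ge2n-3$ or $n\le3$, then $\ \dim\cL(\cF,\tau)\le d-m+\dfrac{M_n}{\tau+1}$.
\end{itemize}
\end{theorem}

The upper bounds in Theorem~\ref{t1}(ii) and (iii) come from Theorem~\ref{t3}. Hence, for $m\ge2$, polynomials maximise $\dim\cL(\cF,\tau)-(d-m)$ among all non-degenerate systems when $\tau+1\ge M_n$. For every $\tau$ they do so up to an absolute factor. Since $\cL(\cF,\Psi)\subset\cL(\cF,\tau)$ for $\tau<\tau_\Psi$, and $M_n>n+1$ exactly when $n\ge4$, we also obtain the following.

\begin{corollary}
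The Conjecture is true whenever $\frac{n+1}{\tau_\Psi+1}\ge m-\frac12$. Given $n\ge m\ge2$, it is true for all $\cF$ and $\Psi$ if and only if $n\le3$.
\end{corollary}

\begin{remark}
The example showing that $\frac12$ is optimal has $(m,n)=(1,2)$ and an irregular function $g$. For $m\ge2$ and $n+1>4(m-1)$, Theorem~\ref{t1} shows that the dimension formula first fails at a codimension in $[\frac12,1)$. We do not locate this point, and for $n\ge4$ we do not find the exact dimension between the ranges of parts (i) and (ii).
\end{remark}

\begin{remark}
The proof of Theorem~\ref{t2} does not use the non-divergence estimates of Kleinbock and Margulis \cite{KM}, on which \cite{BBB} relies. Its main step is Proposition~\ref{branch}. Each time the set of approximable points branches, the number of integer vectors in a certain convex body drops by a definite factor. The total drop is limited by the number of integer vectors of the given height.
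\end{remark}

\section{Preliminaries}\label{prel}

We use the following standard facts. A proper analytic subset of a ball has codimension at least one. A semianalytic set is a countable union of manifolds. Its dimension is at most that of its image under a projection plus the largest dimension of a fibre. Finally, if $K\subset\R^N$ is a symmetric convex body, $\Lambda$ is a lattice and $C\ge1$, then
\begin{equation}\label{dbl}
\#(\Lambda\cap CK)\ll_N C^N\,\#(\Lambda\cap K),
\end{equation}
because $CK$ is covered by $O(C^N)$ translates of $\frac12K$.

\begin{lemma}\label{jets}
Let $\vv f$ be a non-degenerate analytic map from a ball to $\R^N$ and let $k\ge1$. Outside a proper analytic subset, the partial derivatives of $\vv f$ of orders $0,\dots,k-1$ span a space of dimension at least $\min\{k,N\}$.
\end{lemma}

\begin{proof}
Let $\rho_k\ge1$ be the largest dimension of this span. It is attained outside a proper analytic subset. If $\rho_{k+1}=\rho_k$, then on some open set the span is closed under differentiation and hence constant. It contains the values of $\vv f$, so it is $\R^N$. Thus $\rho_k$ increases strictly until it reaches $N$.
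\end{proof}

\subsection{Choice of coordinates}

For each $j$ choose a finite set of unit vectors in $\R^{d_j}$ on which no non-zero form of degree at most $n^2$ vanishes identically. Given forms of degrees $1,\dots,n$ and of norm one, their product is non-zero at one of these vectors. By compactness there is a vector in the set at which all $n$ forms are $\gg1$ in absolute value. We apply this to the non-zero homogeneous Taylor components of $F_j$ at $\vv x_j$.

It follows that $\cL(\cF,\Psi)$ is a finite union of sets $\cL^*$ of the following kind. After a rotation of each $\R^{d_j}$, write $\vv x_j=(y_j,\vv z_j)$ with $y_j\in\R$. Let $F_j^{(k)}$ denote the $k$th derivative in $y_j$, and let $D^kF_j$ denote the array of all partial derivatives of order $k$. Say that $F$ is \emph{regular} at $\vv x$ if
$$
|D^kF_j(\vv x_j)|\le C_0|F_j^{(k)}(\vv x_j)|\qquad(1\le k\le n,\ 1\le j\le m),
$$
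where $C_0$ is a suitable fixed constant. Then $\cL^*$ is the set of $\vv x$ at which \eqref{main} holds for infinitely many $F$ that are regular at $\vv x$. It is enough to prove our upper bounds for $\cL^*$.

Let $l_j+1$ be the rank of $\vv f_j,\vv f_j',\vv f_j'',\dots$ over the quotient field of the ring of analytic functions on $U_j$. The first $l_j+1$ of these vectors are independent, since once a derivative depends on the preceding ones, so do all later derivatives. Hence, for a suitable ordering of the coordinates of $\vv f_j$, none of the Wronskians
$$
W_{j,i}=\det\big(f_{j,p}^{(q)}\big)_{0\le p,q\le i}\qquad(0\le i\le l_j)
$$
is identically zero. By Lemma~\ref{jets} there is a proper analytic subset $Z_j\subset U_j$ outside which these Wronskians do not vanish and the partial derivatives of $\vv f_j$ of order at most $n$ span $\R^{n+1}$.

The sets $Z_j$ will be dealt with separately. Near a point of $\prod_j(U_j\setminus Z_j)$ there is $c_0>0$ such that every $F$ regular at $\vv x$ satisfies
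\begin{equation}\label{c0}
\max_{0\le k\le l_j}|F_j^{(k)}(\vv x_j)|\ge c_0H(F)\qquad(1\le j\le m).
\end{equation}
We work in a cube $\cC$ about such a point. We take it so small that all of the above holds uniformly on $3\cC$, and that each $F_j^{(k)}$ with $k\le n$ varies by at most $c_0H(F)/4$ on $3\cC$. Implied constants may depend on $\cC$ and on the maps $\vv f_j$.

\subsection{Types of solutions}

Following Sprind\v zuk \cite{Spr}, we sort the solutions of \eqref{main} by the sizes of their derivatives. Let $Q$ be a large power of $2$ and let $T$ lie in a fixed compact subset of $(1,\infty)$. By a \emph{solution} we mean a pair $(F,\vv x)$ such that $\vv x\in\cC$, $F$ is regular at $\vv x$, and
$$
Q\le H(F)<2Q,\qquad |F_j(\vv x_j)|\le Q^{1-T}\quad(1\le j\le m).
$$
Its \emph{type} $\vv w=(w_{j,k})$ is defined as follows. Put $w_{j,0}=T$. For $1\le k\le n$ let $\xi=|F_j^{(k)}(\vv x_j)|/(c_0Q)$. Put $w_{j,k}=0$ if $\xi\ge1$, and $w_{j,k}=T$ if $\xi\le2Q^{-T}$. Otherwise let $Q^{-w_{j,k}}$ be the largest integer power of $2$ not exceeding $\xi$. There are $O((\log Q)^{mn})$ types, and
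\begin{equation}\label{type}
|D^kF_j(\vv x_j)|\ll Q^{1-w_{j,k}},\qquad |F_j^{(k)}(\vv x_j)|\gg Q^{1-w_{j,k}}\ \text{ if }w_{j,k}<T.
\end{equation}
Let $E(Q,\vv w)$ be the set of points $\vv x$ occurring in solutions of type $\vv w$. By \eqref{c0}, for each $j$ we have $w_{j,k}=0$ for some $1\le k\le l_j$. Whenever $w_{j,k}=0$, we have $|F_j^{(k)}|\gg Q$ throughout $3\cC$.

For $t\ge0$ define
$$
\varphi_j(t)=\min_{0\le k\le n}(w_{j,k}+kt).
$$
This function is concave and piecewise linear, with $0\le\varphi_j(t)\le l_jt\le nt$. Its left derivative $k_j(t)$ is non-increasing and takes values in $\{0,\dots,n\}$. Let $T_j$ be the least $t$ with $\varphi_j(t)=T$. Then $T/l_j\le T_j\le T$, and $\varphi_j(t)=T$ for $t\ge T_j$. By Taylor's formula and \eqref{type}, a solution of type $\vv w$ satisfies
\begin{equation}\label{stab}
|D^kF_j(\vv x_j')|\ll Q^{1-\varphi_j(t)+kt}\qquad\text{if }\ |\vv x_j'-\vv x_j|\ll Q^{-t},\quad 0\le k\le n+1,
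\end{equation}
for $\vv x'\in3\cC$. The remainder of order $n+1$ is absorbed because $\varphi_j(t)\le nt$.

\section{The convergence case}

\subsection{Auxiliary assumptions}

The divergence case of Theorem~\ref{t2} is contained in Theorem~B, and the optimality of $\frac12$ is shown in \S\ref{sharp}. Here we assume that $S_g(\Psi)<\infty$.

Normalise $g$ so that $g(1)=1$, and put $c=d-\sigma\in[0,\frac12)$. Then $r^m\le\tilde g(r)\le r^{m-c}$ for $r\le1$. Proper analytic subsets of $U$ are $\cH^g$-null, so we may ignore the $Z_j$ and work in $\cC$. We may assume that every $l_j\ge1$, since otherwise there are no solutions. Then for each $j$ the $m+1$ vectors
\begin{equation}\label{ind}
\vv f_1(\vv x_1),\ \dots,\ \vv f_m(\vv x_m),\ \vv f_j'(\vv x_j)
\end{equation}
are independent at some point of $U$: choose $\vv x_j$ first, and then the other points in turn using non-degeneracy. After discarding another analytic subset, we may assume that they are uniformly independent on $3\cC$.

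Leaving aside the trivial case in which $\Psi$ is eventually zero, convergence forces $\Psi$ to be positive and non-increasing. With $\delta_Q=\Psi(Q)/Q$ we then have
\begin{equation}\label{cond}
\sum_{Q=2,4,8,\dots}Q^{n+1}\tilde g(\delta_Q)<\infty.
\end{equation}
Define $T=T(Q)$ by
\begin{equation}\label{T}
Q^{n+1}\tilde g(Q^{-T})=1.
\end{equation}
Then $(n+1)/m\le T\le2(n+1)$, and $\delta_Q\le Q^{-T}$ for large $Q$.

\subsection{The case of big derivatives}

This case is a counting argument of the usual kind; compare \cite{B89}.

\begin{proposition}\label{big}
Let $0<\delta\le1/Q$. Consider the set of $\vv x\in\cC$ for which some $F$ with $H(F)<2Q$ satisfies $|F_j(\vv x_j)|\le Q\delta$ and $|F_j'(\vv x_j)|\ge Q^{1/2}$ for all $j$. This set is covered by $O(Q^{n+1}\delta^{m-d})$ cubes of side $\delta$.
\end{proposition}

\begin{proof}
Fix integer powers of two $\rho_j$ with $Q\rho_j\le|F_j'(\vv x_j)|<2Q\rho_j$. Thus $Q^{-1/2}\ll\rho_j\ll1$. Let $\rho=\rho_{j_0}$ be the least of them. Divide the range of $\vv z=(\vv z_1,\dots,\vv z_m)$ into $O(\delta^{m-d})$ cubes of side at most $\delta$. Within one such cube we may freeze $\vv z$, since this changes $F_j$ and $F_j'$ by $O(Q\delta)=O(1)$.

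Divide the range of $(y_1,\dots,y_m)$ into $O(\prod\rho_j^{-1})$ boxes whose sides are small constant multiples of the $\rho_j$. If a box contains a point admitted by $F$, then $|F_j|\ll Q\rho_j^2$ and $|F_j'|\asymp Q\rho_j$ throughout the box. At its centre, $F_1,\dots,F_m,F_{j_0}'$ are uniformly independent linear forms in $\vv a$, by \eqref{ind}. Since $Q\rho_j^2\gg1$, the number of such $F$ is $O(Q^{n+1}\rho\prod\rho_j^2)$.

Within the box, each such $F$ confines $y_j$ to an interval of length $O(\delta/\rho_j)$, and so requires $O(\prod\rho_j^{-1})$ cubes. The total is $O(Q^{n+1}\delta^{m-d}\rho)$. The sum of $\rho$ over all choices of $(\rho_1,\dots,\rho_m)$ is bounded.
\end{proof}

\subsection{A branching inequality}

Fix a type $\vv w$ and put $E=E(Q,\vv w)$. Let $S$ be a large integer, and set
$$
\ve=T/S,\qquad R=Q^\ve,\qquad A=n^2+1,\qquad \kappa(k)=\tfrac12k(k+1).
$$
In the rest of this section $Q$ is large in terms of $S$. Implied constants may depend on $S$, except those in terms written $O(\ve)$.

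We subdivide $\cC$ dyadically in $S$ stages. At stage $i$ we first subdivide all the $\vv z$-coordinates into intervals of length $\asymp R^{-i-A}$. Then, for $j=1,\dots,m$ in turn, we subdivide the coordinate $y_j$ into intervals of length $\asymp R^{-i}$. We call the latter operation \emph{step} $(i,j)$. After every subdivision we retain only the boxes that meet $E$.

For $\vv x\in E$ let $b_{i,j}$ be the number of retained boxes into which the box containing $\vv x$ splits at step $(i,j)$. Thus $1\le b_{i,j}\ll R$. Call the step \emph{good} if $t=(i-1)\ve$ satisfies $t\ge A\ve$ and $\varphi_j$ is affine on $[t-A\ve,t+A\ve]$. Since $\varphi_j$ has at most $n$ corners, at most $m(n+1)(2A+1)$ steps fail to be good.

\begin{proposition}\label{branch}
For every $\vv x\in E$,
$$
\prod_{(i,j)\text{ \rm good}}b_{i,j}^{\,\kappa(k_j(i\ve))}\ll(R^nQ)^{n+1}.
$$
\end{proposition}

\begin{proof}
For $\vv t=(t_1,\dots,t_m)$ let $K(\vv t)$ be the symmetric convex body of all $\vv a\in\R^{n+1}$ with $|\vv a|_\infty\le Q$ and
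$$
|\vv a\cdot\vv f_j^{(p)}(\vv x_j)|\le Q^{1-\varphi_j(u)+pu}\qquad(1\le j\le m,\ \ 0\le p\le n,\ \ 0\le u\le t_j).
$$
Put $N(\vv t)=\#(\Z^{n+1}\cap R^nK(\vv t))$. We start from $\vv t=\vv0$, and at step $(i,j)$ we raise $t_j$ from $(i-1)\ve$ to $i\ve$. The number $N$ never increases, it is always at least $1$, and $N(\vv0)\ll(R^nQ)^{n+1}$. So it is enough to prove that, for a good step leading from $\vv t$ to $\vv t'$,
\begin{equation}\label{drop}
N(\vv t)\gg b^{\kappa(k)}N(\vv t'),\qquad\text{where } b=b_{i,j},\ \ k=k_j(i\ve).
\end{equation}
We may assume that $k\ge1$ and $b\ge4(k+1)$. Put $t=(i-1)\ve$, $r=Q^{-t}$ and $X=Q^{1-\varphi_j(t)}$.

Order the $b$ retained boxes along the $y_j$-axis. Taking them at equal spacings in this order, we find $k+1$ of them at mutual distances $\gg br/R$. At least $k$ of these are at distance $\gg br/R$ from $\vv x$ in the $y_j$-direction. In each of these $k$ boxes choose a solution $(F^{[l]},\vv x^{[l]})$ of type $\vv w$, with coefficient vector $\vv a_l$ $(1\le l\le k)$. Write $y_j=y_j^{[l]}+ru_l$. Then $u_l\ll1$, the numbers $0,u_1,\dots,u_k$ are at mutual distances $\gg b/R$, and $|\vv z_j-\vv z_j^{[l]}|\ll rR^{-A}$. Each $\vv x^{[l]}$ lies in the same box as $\vv x$ before the step. So \eqref{stab} gives
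\begin{equation}\label{inK}
\vv a_l\in C_1K(\vv t)\qquad(1\le l\le k)
\end{equation}
for some constant $C_1$.

Define a linear map $\pi=(\pi_0,\dots,\pi_{k-1}):\R^{n+1}\to\R^k$ by $\pi_p(\vv a)=r^pX^{-1}\,\vv a\cdot\vv f_j^{(p)}(\vv x_j)$. Since $\varphi_j(t+\ve)=\varphi_j(t)+k\ve$, we have
\begin{equation}\label{Pi}
\pi(K(\vv t'))\subset\Pi:=\prod_{p=0}^{k-1}[-R^{p-k},R^{p-k}],\qquad \operatorname{vol}\Pi\asymp R^{-\kappa(k)}.
\end{equation}

Next we compute $\pi(\vv a_l)$. As the step is good, $w_{j,k}+kt=\varphi_j(t)$, and in particular $w_{j,k}<T$. The inequality $w_{j,p}+pu\ge\varphi_j(u)$ at $u=t\pm A\ve$ gives $w_{j,p}+pt\ge\varphi_j(t)+A\ve$ for $p\ne k$. Therefore, by \eqref{type}, at the point $\vv x_j^{[l]}$ we have
$$
r^p|D^pF_j^{[l]}|\ll XR^{-A}\quad(p\le n,\ p\ne k),\qquad r^k|D^kF_j^{[l]}|\ll X,\qquad r^k(F_j^{[l]})^{(k)}=\beta_lX,
$$
with $|\beta_l|\asymp1$. Moreover $r^{n+1}|D^{n+1}F_j^{[l]}|\ll Qr^{n+1}\le Xr\le XR^{-A}$ everywhere on $\cC$. Taylor's formula now yields
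$$
\pi_p(\vv a_l)=\beta_l\,\frac{u_l^{k-p}}{(k-p)!}+O(R^{-A})\qquad(0\le p<k).
$$
As in the determinant method \cite{BP}, the main terms form a Vandermonde matrix, up to scaling of rows and columns. Its determinant has absolute value $\asymp\prod_l|u_l|\prod_{l<l'}|u_l-u_{l'}|\gg(b/R)^{\kappa(k)}$. Since $A>\kappa(k)$, the error terms are negligible. Hence the parallelepiped $\Pi'$ spanned by $\pi(\vv a_1),\dots,\pi(\vv a_k)$ has volume $\gg(b/R)^{\kappa(k)}$.

Consider the vectors $\vv v=n_1\vv a_1+\dots+n_k\vv a_k$ with integers $0\le n_l\le R^n$. Every point of $\Pi'$ is within $O(R^{-n})$ of some $R^{-n}\pi(\vv v)$, and every side of $\Pi$ has length at least $R^{-n}$. Take a maximal family $V$ of these vectors for which the sets $R^{-n}\pi(\vv v)+\Pi$ are disjoint. Then the sets $R^{-n}\pi(\vv v)+C_2\Pi$ with $\vv v\in V$ cover $\Pi'$, for some constant $C_2$. Comparing volumes gives $\#V\gg b^{\kappa(k)}$.

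By \eqref{Pi}, the sets $\vv v+(\Z^{n+1}\cap R^nK(\vv t'))$ with $\vv v\in V$ are disjoint. By \eqref{inK}, they all lie in $\Z^{n+1}\cap(kC_1+1)R^nK(\vv t)$. Now \eqref{dbl} gives \eqref{drop}.
\end{proof}

\subsection{The remaining case}

\begin{proposition}\label{small}
There is $\eta>0$ with the following property. If $Q$ is large and $\max_jw_{j,1}\ge\frac13$, then $E(Q,\vv w)$ has a cover by boxes $B$ with $\sum g(\diam B)\le Q^{-\eta}$.
\end{proposition}

\begin{proof}
Give $\cC$ mass one. At every subdivision, share the mass of a box equally among its retained parts. We show that each $\vv x\in E$ lies in a retained box $B$ whose mass is at least $Q^\eta g(\diam B)$. The maximal boxes with this property have total mass at most one, so they form the required cover.

Fix $\vv x\in E$. Define $\theta_j:(0,T]\to[0,1]$ by $R^{1-\theta_j(t)}=\min\{b_{i,j},R\}$ for $(i-1)\ve<t\le i\ve$. Put
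$$
\Theta(t)=\sum_{j=1}^m\int_0^t\theta_j,\qquad \kappa_j(t)=\kappa(k_j(t)),\qquad
\Gamma=\sum_{j=1}^m\int_0^T(\kappa_j-k_j).
$$
Taking logarithms to base $Q$ in Proposition~\ref{branch} gives $\sum_j\int_0^T\kappa_j(1-\theta_j)\le n+1+O(\ve)$. Since $\int_0^Tk_j=T$, this says that
\begin{equation}\label{low}
\sum_{j=1}^m\int_0^T\kappa_j\theta_j\ge mT-(n+1)+\Gamma-O(\ve).
\end{equation}

We claim that $\Gamma\ge\frac13$. Choose $j$ with $w_{j,1}\ge\frac13$. As $\kappa(k)-k\ge k-1$, we have $\Gamma\ge\int_0^{T_j}(k_j-1)=T-T_j$. If $k_j(T_j)=1$, then $T-T_j=w_{j,1}$. Otherwise $T_j\le T/2$. The claim follows in both cases.

Write $g(Q^{-t})=Q^{-dt+\gamma(t)}$. By the assumptions on $g$, the function $\gamma$ is Lipschitz, $\gamma(0)=0$ and $0\le\gamma'\le c$ almost everywhere. By \eqref{T}, $\gamma(T)=mT-(n+1)$. Put
$$
\Delta=\max_{0\le t\le T}\big(\Theta(t)-\gamma(t)\big)\ge0,\qquad \kappa^*=\max\{1,\kappa_1,\dots,\kappa_m\}.
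$$
The function $\kappa^*$ is non-increasing and integer valued. It is therefore a sum of at most $n^2$ indicator functions of initial segments of $(0,T]$, and so $\int\kappa^*d\Theta\le\int\kappa^*d\gamma+n^2\Delta$. Also $\kappa(k)-1\le2(\kappa(k)-k)$ for every integer $k\ge1$, whence $\int_0^T(\kappa^*-1)\le2\Gamma$. Consequently
$$
\sum_{j=1}^m\int_0^T\kappa_j\theta_j\le\int_0^T\kappa^*\,d\Theta\le\gamma(T)+2c\,\Gamma+n^2\Delta.
$$
Comparing this with \eqref{low}, we obtain
$$
n^2\Delta\ge(1-2c)\Gamma-O(\ve)\ge\tfrac13(1-2c)-O(\ve).
$$
Put $\eta=(1-2c)/(6n^2)$. For large $S$ there is thus an index $1\le i\le S$ with $\Theta(i\ve)-\gamma(i\ve)\ge2\eta-O(\ve)$.

Let $B$ be the box containing $\vv x$ at the end of stage $i$. Its diameter is $O(R^{-i})$, so $g(\diam B)\ll g(R^{-i})$. Its mass is
$$
\gg R^{-(d-m)(i+A)}\prod_{i'\le i}\prod_{j=1}^m b_{i',j}^{-1}\ \gg\ R^{-Ad}\,Q^{-di\ve+\Theta(i\ve)}\ \ge\ Q^{2\eta-O(\ve)}g(R^{-i}).
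$$
It remains to take $S$ large, and then $Q$ large.
\end{proof}

We can now complete the proof of the convergence case. Let $Q$ be large. If a solution has $|F_j'(\vv x_j)|<Q^{1/2}$, then $w_{j,1}\ge\frac13$. Consider the points of $\cC$ at which \eqref{main} holds for some regular $F$ with $Q\le H(F)<2Q$. By Propositions~\ref{big} and~\ref{small}, they have a cover with
$$
\sum g(\diam B)\ll Q^{n+1}\tilde g(\delta_Q)+Q^{-\eta}(\log Q)^{mn}.
$$
By \eqref{cond} this is summable over $Q=2,4,8,\dots$. Hence $\cH^g(\cL^*\cap\cC)=0$. \qed

\section{Proof of Theorem~\ref{t3}}

\subsection{Auxiliary statements}

From now on $T=\tau+1$. Both bounds in Theorem~\ref{t3} have the form $d-m+s$, where $s\ge0$ does not depend on $m$. We use induction on $m$. If $\vv x_j\in Z_j$, we omit the $j$th inequality. By the induction hypothesis, such points of $\cL^*$ form a set of dimension at most
$$
(d_j-1)+(d-d_j)-(m-1)+s=d-m+s.
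$$
For $m=1$ this bound is trivial. So we may again work in $\cC$.

\begin{lemma}\label{cover}
Fix $F$, $\vv w$ and $j$. Let $0<t\le T_j$ and $r=Q^{-t}$. The points $\vv x_j$ that come from solutions $(F,\vv x)$ of type $\vv w$, and have $\vv z_j$ in a given cube of side $r$, are covered by $O(1)$ balls of radius $r$.
\end{lemma}

\begin{proof}
Put $k=k_j(t)\ge1$ and $X=Q^{1-w_{j,k}}=Q^{1-\varphi_j(t)+kt}$. By \eqref{type}, $|F_j^{(k)}(\vv x_j)|\gg X$. By \eqref{stab}, within $O(r)$ of $\vv x_j$ we have $|F_j^{(k-1)}|\ll Xr$ and $|D^{k+1}F_j|\ll X/r$. After dividing the given cube into $O(1)$ parts, we may therefore freeze $\vv z_j$ and retain the inequalities $|F_j^{(k)}|\gg X$ and $|F_j^{(k-1)}|\ll Xr$.

We have $w_{j,k'}=0$ for some $k'\ge k$, so $|F_j^{(k')}|\gg Q$ throughout. If $k'=k$, the first inequality holds for all $y_j$. If $k'>k$, it defines $O(1)$ intervals of $y_j$, by Rolle's theorem. On each interval, the second inequality confines $y_j$ to a subinterval of length $O(r)$.
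\end{proof}

The next lemma is a dual form of Huxley's bound for rational points near a planar curve \cite{Hux}. We prove it by the method of Eskin, Margulis and Mozes \cite{EMM}, which gives the uniformity we need.

\begin{lemma}\label{planar}
Let $\chi_0,\chi_1,\chi_2$ have bounded $C^3$-norms, and Wronskian bounded away from zero, on a fixed neighbourhood of a compact interval $I$. For $X\ge1$ let $\Lambda(y,X)$ be the lattice of vectors $(XG(y),G'(y),G''(y)/X)$ with $G\in\Z\chi_0+\Z\chi_1+\Z\chi_2$. Then for every $\ve>0$
$$
\int_I\#\big(\Lambda(y,X)\cap[-1,1]^3\big)\,dy\ll_\ve X^\ve,
$$
where the constant depends on the $\chi_i$ only through the stated bounds.
\end{lemma}

\begin{proof}
The lattice $\Lambda=\Lambda(y,X)$ has covolume $\asymp1$. Let $R$ be a large constant. Let $\alpha=\alpha(y,X)$ be the maximum of $1$ and of $R^{-3}/|v|$ over all non-zero $v$ in $\Lambda$ or in $\bigwedge^2\Lambda$. By Minkowski's second theorem, the integrand is $\ll_R\alpha$.

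Let $X\ge R^3$ and $0\le u\le1$. If $G$ gives the vector $v\in\Lambda$, then $|G'''|\ll X|v|$. Taylor's formula therefore shows that $\Lambda(y+u/X,RX)=(\mathrm{Id}+O(1/R))\,h_u\Lambda$, where
$$
h_u(v_0,v_1,v_2)=\big(R(v_0+uv_1+\tfrac12u^2v_2),\ v_1+uv_2,\ v_2/R\big).
$$
In the standard basis, $\bigwedge^2h_u$ has the same matrix as $h_u$. For $v\ne0$ we have
\begin{equation}\label{contr}
|h_uv|\gg\frac{|v|}R,\qquad\int_0^1\frac{du}{|h_uv|}\ll\frac{\log R}{|v|}.
\end{equation}
Indeed, if $|v_2|<|v|/10$ then $|h_uv|\gg|v|$, and otherwise $|h_uv|\gg|v_1+uv_2|+|v|/R$.

Call $v$ \emph{short} if $|v|<R^{-2}/\alpha$. Suppose that one of $\Lambda$ and $\bigwedge^2\Lambda$ contains two independent short vectors. Their exterior product gives a non-zero vector of the other lattice of length $O(R^{-4}\alpha^{-2})$. Then $\alpha\gg R\alpha^2$, which is impossible for large $R$. So each lattice has at most one primitive short vector, up to sign. Apply the second estimate in \eqref{contr} to these vectors and the first to all other primitive vectors. This gives
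$$
\int_0^1\alpha(y+u/X,RX)\,du\le C(\log R)\,\alpha(y,X),
$$
with $C$ independent of $R$. Now integrate over $y$ and iterate, starting from a value of $X$ in $[R^3,R^4]$. The interval of integration grows by at most $2R^{-3}$ in total. We obtain $\int_I\alpha(y,X)\,dy\ll_R(C\log R)^{\log X/\log R}$, which is $O(X^\ve)$ for large $R$.
\end{proof}

\begin{lemma}\label{count}
Let $2\le p\le l_1$, $1\le Y\le Q$ and $1/Y\le\delta\le Y/Q$. Suppose that $p=2$ or $\delta=1/Y$. Fix $\vv z_1$ and $\ve>0$. Then the number of $F$ with $H(F)<2Q$ such that
\begin{equation}\label{mult}
|F_1^{(i)}(y_1,\vv z_1)|\ll Y\delta^{p-i}\qquad(0\le i\le p)
\end{equation}
for some $y_1$ is $O(Q^{n-p+\ve}Y^3\delta^2)$. Here $(y_1,\vv z_1)$ lies in the projection of $\cC$, and the bound is uniform in $\vv z_1$.
\end{lemma}

\begin{proof}
Since $|F_1^{(p+1)}|\ll Q\le Y/\delta$, the inequalities \eqref{mult} persist, with a larger constant, on an interval of length $\asymp\delta$. So it suffices to count the $F$ for each fixed $y_1$, integrate over $y_1$ and divide by $\delta$.

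Order the coordinates as in \S\ref{prel}. Let $L$ be the monic differential operator of order $p-2$ in $y_1$ that annihilates $f_{1,0},\dots,f_{1,p-3}$. Put $\chi_i=Lf_{1,p-2+i}$ for $i=0,1,2$. Row operations show that these functions have Wronskian $W_{1,p}/W_{1,p-3}\ne0$, where $W_{1,-1}=1$. By \eqref{mult}, $|(LF_1)^{(i)}|\ll Y\delta^{2-i}$ for $i=0,1,2$.

Fix $a_{p+1},\dots,a_n$, for which there are $O(Q^{n-p})$ choices. The difference of two possible triples $(a_{p-2},a_{p-1},a_p)$ gives a vector of $\Lambda(y_1,1/\delta)$ of length $O(Y\delta)$. By \eqref{dbl}, the number of triples is
$$
\ll(Y\delta)^3\,\#\big(\Lambda(y_1,1/\delta)\cap[-1,1]^3\big).
$$
If $p\ge3$, then $Y\delta^3\le1$ and $W_{1,p-3}\ne0$. Hence the inequalities \eqref{mult} with $i\le p-3$ leave $O(1)$ choices for $a_0,\dots,a_{p-3}$. Lemma~\ref{planar} completes the proof.
\end{proof}

\subsection{Proof of part (a)}

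Fix $0<t<T/(k-1)$ and put $r=Q^{-t}$. To a type $\vv w$ attach the set $J=\{j:T_j\le t\}$. For each $\vv x\in\cL^*\cap\cC$ some $J$ occurs for infinitely many $Q$, so we may fix $J$.

For $j\in J$ and $p<k$, \eqref{stab} gives $|D^pF_j(\vv x_j)|\ll Q^{1-T+(k-1)t}=o(Q)$. Passing to a limit point of the vectors $\vv a/|\vv a|$, we see that $(\vv x_j)_{j\in J}\in X_J$. Here $X_J$ is the analytic set on which the partial derivatives of order less than $k$ of the maps $\vv f_j$, $j\in J$, together fail to span $\R^{n+1}$. We claim that
\begin{equation}\label{XJ}
\dim X_J\le\sum_{j\in J}(d_j-1)+\lfloor n/k\rfloor.
\end{equation}

Run through $j\in J$ in order, adding the derivatives at $\vv x_j$ to the span $V$ of those already taken. Split $X_J$ into semianalytic pieces on which the successive dimensions of $V$ are constant. These dimensions never exceed $n$, so an increase of $k$ or more occurs at most $\lfloor n/k\rfloor$ times. For each of the other indices $j$, apply Lemma~\ref{jets} to $\vv f_j$ modulo $V$. It places $\vv x_j$ in a proper analytic subset determined by the earlier points. This proves \eqref{XJ}.

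The set $X_J$ is a countable union of compact sets, each covered by $O(r^{-\dim X_J})$ balls of radius $r$. Restrict attention to one of them. There are $O(Q^{n+1})$ choices of $F$. For each $F$ and each $j\notin J$, Lemma~\ref{cover} covers the possible $\vv x_j$ by $O(r^{1-d_j})$ balls. So each type requires $O(Q^{n+1}r^{m-d-\lfloor n/k\rfloor})$ balls of radius $r$. Summing over types and over $Q$, we find that the dimension is at most $d-m+\lfloor n/k\rfloor+(n+1)/t$. Now let $t\to T/(k-1)$. \qed

\subsection{Proof of part (b)}

By symmetry it suffices to consider types for which $t:=T_1$ is the least of the $T_j$. Put $r=Q^{-t}$ and $\omega=T/t$, so that $1\le\omega\le l_1\le n$. Divide the range of $\vv z$ into $O(r^{m-d})$ cubes of side $r$. Within each cube we may freeze $\vv z_1$, and by \eqref{stab} every solution satisfies
\begin{equation}\label{flat}
|F_1^{(i)}(y_1,\vv z_1)|\ll Q^{1-T+it}\qquad(0\le i\le n).
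\end{equation}
Call $\nu$ \emph{admissible} if, for every $\ve>0$, the number of $F$ with $H(F)<2Q$ that satisfy \eqref{flat} for some $y_1$ is $O(Q^{\nu+\ve})$, uniformly in $\vv z_1$ and $\vv w$. By Lemma~\ref{cover}, $E(Q,\vv w)$ is then covered by $O(Q^{\nu+\ve}r^{m-d})$ balls of radius $r$. Since $Q^\nu=r^{-\omega\nu/T}$, the types that have an admissible $\nu$ with $\omega\nu\le M$ contribute a set of dimension at most $d-m+M/T$.

The value $\nu=n+1$ is always admissible. This settles the case $\omega=1$, and with it $n=1$. Now let $\omega>1$, and put $k=\lfloor\omega\rfloor$ and $v=T-kt\in[0,t)$. Using \eqref{flat}, the trivial bound $|F_1^{(i)}|\ll Q$ and Lemma~\ref{count}, we get the following admissible values, where $u=\min\{T-t,\,T/2,\,1\}$:
$$
\begin{array}{c|c|c|c|c}
\text{condition}&p&Y&\delta&\nu\\ \hline
\text{none}&2&Q&Q^{-u}&n+1-2u\\
k\ge2,\ \ v\le1\le t&k&Q^{1-v/2}&1/Y&n+1-k-v/2\\
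v>1&k+1&Q&1/Q&n-k
\end{array}
$$
In every row $p\le\lceil\omega\rceil\le l_1$, as Lemma~\ref{count} requires.

\medskip

\noindent$\bullet$ \emph{Let $\omega\le2$ and $T\ge(n+1)/2$.} If $T-t\le1$, then $u=T-t$ and the first row gives
$$
\omega\nu=\frac{(n+1-2u)T}{T-u}\le n+1.
$$
Otherwise $u=1$ and $\omega\nu\le2(n-1)\le M_n$.

\medskip

\noindent$\bullet$ \emph{Let $\omega>2$ and $T\ge2n-2$.} Then $t\ge T/n\ge1$. If $v>1$, the third row gives $\omega\nu\le(k+1)(n-k)\le M_n$. If $v\le1$, the second row gives
$$
\omega\nu=\frac{kT}{T-v}\Big(n+1-k-\frac v2\Big)\le k(n+1-k)\le M_n,
$$
because $T\ge2(n+1-k)$.

\medskip

These two cases prove (b) when $\tau\ge2n-3$. For $n\le3$ we may assume that $T>(n+1)/m$, since otherwise the bound is trivial. Then $n=2$ is covered by the first case. One possibility remains.

\medskip

\noindent$\bullet$ \emph{Let $n=3$ and $T<4$.} Put $q=2$ if $T\ge2$, and $q=1$ if $T<2$. In the latter case $m=3$. Fix $\ve>0$. Every type with $\omega\le q+\ve$ has an admissible $\nu$ with $\omega\nu\le4+4\ve$. For $q=1$ take $\nu=4$. For $q=2$ use the first case if $\omega\le2$, and the first row with $u=1$ if $\omega>2$.

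Suppose now that $\vv x$ has solutions with $\omega>q+\ve$ for infinitely many $Q$. By \eqref{flat} and the limiting argument of part (a), the vectors
$$
\vv f_1(\vv x_1),\ \dots,\ \vv f_1^{(q)}(\vv x_1),\ \vv f_2(\vv x_2),\ \dots,\ \vv f_m(\vv x_m)
$$
do not span $\R^4$. The first $q+1$ of them are independent, because $l_1>q$. If $q=2$, each of $\vv x_2,\dots,\vv x_m$ therefore lies in a proper analytic subset determined by $\vv x_1$. If $q=1$, then $\vv x$ lies in a proper analytic subset of $U$. These sets have dimension at most $d-m+1$ and $d-m+2$ respectively. In both cases this is less than $d-m+4/T$. Letting $\ve\to0$ completes the proof. \qed

\section{Lower bounds}

\subsection{Ubiquity}

The following is \cite[Proposition~10]{BBB} in the case of polynomials. Balls are taken in the supremum norm.

\begin{lemma}\label{ubi}
Let $N\ge p\ge1$. There are a cube $\Omega\subset\R^p$ and constants $C,c_1>0$ with the following property. Consider the points of $\Omega$ whose coordinates are all roots of one non-zero integer polynomial of degree at most $N$ and height at most $H$. For every ball $B$ in $\Omega$ and all sufficiently large $H=2^i$, the balls of radius $CH^{-(N+1)/p}$ about these points cover a proportion at least $c_1$ of $B$.
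\end{lemma}

We also need a case of the mass transference principle of Wang and Wu \cite[Theorem~3.1 and Proposition~3.1]{WW}.

\begin{lemma}\label{WW}
Let $\Omega\subset\R^N$ be a product of compact intervals, and let $0<\alpha_j<\beta_j$ for $1\le j\le N$. For $Q=2,4,8,\dots$ let $\cR_Q\subset\Omega$ be finite. Suppose there is $c_1>0$ such that, for every ball $B$ in $\Omega$ and all large $Q$, the rectangles with centres in $\cR_Q$ and half-sides $Q^{-\alpha_j}$ cover a proportion at least $c_1$ of $B$. Then the points that lie, for infinitely many $Q$, in a rectangle with centre in $\cR_Q$ and half-sides $Q^{-\beta_j}$ form a set of dimension at least
$$
N-\max_{t\in\{\beta_1,\dots,\beta_N\}}\frac1t\sum_{j=1}^N\operatorname{length}\big([0,t]\cap[\alpha_j,\beta_j]\big).
$$
\end{lemma}

We apply these lemmas to polynomials with a repeated factor. Different coordinates are then constrained at different scales. This is the mechanism behind the examples of Besicovitch and Moran \cite{BM}, in which a product has larger dimension than the sum of the dimensions of its factors.

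\begin{proposition}\label{constr}
Let $p,q\ge1$ and $k\ge2$ be integers with $p+q\le m$ and $N:=n-kq\ge p$. Let $0\le h<1/k$, and suppose that
$$
0<a\le\min\Big\{T,\ \frac{(N+1)(1-kh)}p\Big\},\qquad b:=\frac{(q+1)h}q<\frac Tk.
$$
Then
$$
\dim\cL_{n,m}(\tau)\ge p+q-\max_{t\in\{T/k,\,T\}}\frac{p\max\{t-a,0\}+q(T/k-b)}t.
$$
\end{proposition}

\begin{proof}
Repeating the last coordinate embeds $\cL_{n,p+q}(\tau)$ isometrically in $\cL_{n,m}(\tau)$. So we may assume that $m=p+q$. Choose positive numbers $T',h',a',b'$ arbitrarily close to $T,h,a,b$, with
$$
T'>T,\qquad a'<\min\Big\{T',\ \frac{(N+1)(1-kh')}p\Big\},\qquad b'<\min\Big\{\frac{T'}k,\ \frac{(q+1)h'}q\Big\}.
$$
Let $\Omega$ be the product of the cubes given by Lemma~\ref{ubi} for the pairs $(N,p)$ and $(q,q)$. Let $\cR_Q$ consist of the points of $\Omega$ with the following two properties. The first $p$ coordinates are roots of a non-zero $P_1\in\Z[x]$ with $\deg P_1\le N$ and $H(P_1)\le Q^{1-kh'}$. The last $q$ coordinates are roots of a non-zero $P_2\in\Z[x]$ with $\deg P_2\le q$ and $H(P_2)\le Q^{h'}$.

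By Lemma~\ref{ubi}, we may apply Lemma~\ref{WW} with $(\alpha_j,\beta_j)=(a',T')$ for $j\le p$, and $(\alpha_j,\beta_j)=(b',T'/k)$ for $j>p$. The polynomial $P=P_1P_2^k$ has degree at most $n$ and height $O(Q)$. On the corresponding small rectangle, $|P(x_j)|\ll Q^{1-T'}$ for every $j$. Hence $|P(x_j)|<H(P)^{-\tau}$ when $Q$ is large. A single $P$ can serve for infinitely many $Q$ only if all the $x_j$ are algebraic. So, apart from a countable set, the set in Lemma~\ref{WW} lies in $\cL_{n,m}(\tau)$. It remains to let $(T',a',b')\to(T,a,b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Part (i) is Theorem~\ref{t2} with $\vv f_j(x)=(1,x,\dots,x^n)$ and $g(r)=r^s$.

\medskip

(ii) Since $M_n\ge2n-2$, the upper bound follows from Theorem~\ref{t3}(b). For $n\le3$ the lower bound is \eqref{lb}. For $n\ge4$ apply Proposition~\ref{constr} with $p=q=1$, $h=0$, $k=\lfloor(n+1)/2\rfloor$ and $a=n+1-k$. Then $ka=M_n\le T$, and the resulting bound is
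$$
\min\Big\{\frac{M_n}T,\ 1-\frac1k+\frac{M_n}{kT}\Big\}=\frac{M_n}T.
$$

(iii) The dimension is at most $m$. Theorem~\ref{t3}(a) with $k=n+1$ bounds it by $n(n+1)/T$. If $\sqrt T\le n$, the choice $k=\lceil\sqrt T\,\rceil$ bounds it by $(2n+1)/\sqrt T$. If $\sqrt T>n$, then $n^2/T<n/\sqrt T$. Together these give the upper bound.

For $T\ge M_n$ the lower bound follows from (ii). Let $T<M_n$. By (ii) and monotonicity in $\tau$, the dimension is at least $1$. Put $p=\lfloor\min\{m/2,\,n/(4\sqrt T)\}\rfloor$. If $p\ge1$, apply Proposition~\ref{constr} with $q=p$, $h=0$, $k=\lceil\sqrt T\,\rceil$ and $a=T/k$. This is allowed, since $N\ge n/2\ge p$ and $a\le\sqrt T\le(N+1)/p$. The resulting bound is $p$. Hence the dimension is at least $\max\{1,p\}\ge\mu/8$.

\medskip

(iv) Write $T=(n+1-h)/(m-1)$ with $h>0$ small, so that $(n+1)/T=m-1+h/T$. Apply Proposition~\ref{constr} with this $h$ and with
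$$
p=m-1,\qquad q=1,\qquad k=2,\qquad a=\frac{(n-1)(1-2h)}{m-1}.
$$
Our hypothesis gives $n\ge4$ and $n-2\ge m-1$. For small $h$ we have $T/2<a<T$. The resulting bound is
$$
\min\Big\{m-1+\frac{4h}T,\ \ \frac12+\frac{(n-1)(1-2h)+2h}T\Big\}.
$$
The first term exceeds $(n+1)/T$. So does the second for small $h$, because $(n+1)/(m-1)>4$. \qed

\subsection{The constant $\frac12$ in Theorem~\ref{t2}}\label{sharp}

Hussain, Schleischitz and Simmons \cite{HSS2} observed that squares of linear polynomials can violate the convergence criterion for irregular dimension functions. We use their idea with explicit parameters.

Let $m=d=1$, $\vv f_1(x)=(1,x,x^2)$, $U=(0,1)$ and $0<\sigma<\frac12$. Choose $T$ with $6/(1+\sigma)<T<2/\sigma$, and let the integers $Q_i$ increase sufficiently fast. Let $g$ be continuous, proportional to $r$ on each interval $[Q_i^{-T},Q_i^{-T/2}]$, and proportional to $r^\sigma$ on each complementary interval. Then $g(r)/r$ is non-increasing, $g(r)/r^\sigma$ is non-decreasing, and
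$$
g(Q_i^{-T/2})=Q_i^{-\sigma T/2+o(1)},\qquad g(Q_i^{-T})=Q_i^{-(1+\sigma)T/2+o(1)}.
$$
Put $\Psi(h)=Q_i^{1-T}$ for $Q_{i-1}<h\le Q_i$, where $Q_0=0$. Then $S_g(\Psi)\le\sum_iQ_i^3\,g(Q_i^{-T})<\infty$.

On the other hand, put $\psi(q)=Q_i^{-T/2}$ for $Q_{i-1}<4q^2\le Q_i$. If $0\le p\le q$ and $|x-p/q|<\psi(q)$, then $P=(qX-p)^2$ satisfies $|P(x)|<\Psi(H(P))$. Since $Q_i\,g(Q_i^{-T/2})\to\infty$, the series $\sum_q q\,g(\psi(q))$ diverges. Also $\psi$ is non-increasing and $g(r)/r\to\infty$ as $r\to0$. Under these conditions Jarn\'ik's theorem \cite{BDV} states that the $x\in U$ with infinitely many such $p/q$ form a set of infinite $\cH^g$-measure. Hence $\cH^g(\cL(\cF,\Psi))=\infty$. This proves the last assertion of Theorem~\ref{t2}. \qed

\end{document}
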